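# Smooth cut-offs and Kalton's characterization of interpolation sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kalton proved that a set of characters is equivalent to the Rademacher system, with coefficients in every $r$-Banach space ($r<1$), if and only if it is a set of interpolation. We give a short direct proof that does not need the quantitative approximation theorem on which the original rests. Two further sections give short proofs of Kalton's companion theorems on natural and A-convex spaces. The second is extended from finite unions of Hadamard sequences to finite unions of arbitrary interpolation sets.

## 1. Introduction

Let $G$ be a compact abelian group with dual $\Gamma$. For $g\in G$, put $\tilde g(\gamma)=\gamma(g)$. The functions $\tilde g$ extend continuously to the Bohr compactification $b\Gamma$, and they span a dense subspace of $C(b\Gamma)$.

A set $E\subset\Gamma$ is a *set of interpolation*, or $I_0$ set, if every bounded function on $E$ extends continuously to $b\Gamma$. It is a *Sidon set*, with constant $S$, if $\sum|a_\gamma|\le S\|\sum a_\gamma\gamma\|_\infty$ for all finite scalar sums over $E$.

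All spaces are complex. An *$r$-norm* is a quasi-norm whose $r$-th power is subadditive. Compact groups, including $D=\{\pm1\}^E$, carry their Haar probability measures. For a quasi-Banach space $X$ and $0<p\le\infty$, the set $E$ has property $\mathcal C_p(X)$ if there is $M$ such that

$$
M^{-1}\Big\|\sum\varepsilon(\gamma)x_\gamma\Big\|_{L_p(D;X)}
\le\Big\|\sum x_\gamma\gamma\Big\|_{L_p(G;X)}
\le M\Big\|\sum\varepsilon(\gamma)x_\gamma\Big\|_{L_p(D;X)}
\tag{$*$}
$$

for all finitely supported families $(x_\gamma)_{\gamma\in E}$ in $X$. Pisier [9] proved $(*)$ for Sidon sets and Banach spaces. The main theorem of Kalton's paper [6] is the following.

**Theorem A.** *Fix $0<r<1$ and $0<p\le\infty$. A set $E\subset\Gamma$ has $\mathcal C_p(X)$ for every $r$-normable quasi-Banach space $X$ if and only if $E$ is an $I_0$ set.*

### The known proof

The only earlier proof I know is Kalton's. Both directions pass through [6, Theorem 2], which sharpens results of Kahane [5] and Méla [8]. That theorem characterizes $I_0$ sets by approximation with sums $\sum_{j\le N}c_j\tilde g_j$ of uniformly bounded length and, after an iteration, by expansions with geometrically decreasing coefficients. For necessity, Kalton also uses a submultiplicative quasi-norm, Chebyshev's inequality, a product-set argument in $G$, and a truncation to return to sums of bounded length.

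### What is new

Two observations make these steps unnecessary.

1. For a function with values $\pm1$, a single approximation within $1/2$ is enough. A smooth cut-off turns it into an exact expansion with coefficients in every $\ell_s$, $s>0$. There are no lengths or errors to track, and no iteration.
2. In Kalton's test space, a multiplier sends the test polynomial to a function of constant norm. The interpolation estimate can therefore be read off at once, for every $p$.

From [6] I keep the test space, the comparison of $(*)$ with multiplier bounds, and one use of the fact that two sets of measure greater than $1/2$ meet. All of this is proved below. Smooth cut-offs are, of course, a classical tool in the Wiener algebra.

Section 2 is the entire proof of Theorem A. Sections 3 and 4 treat the other two theorems announced in [6] and are not needed for it.

## 2. Proof of Theorem A

Property $\mathcal C_p(X)$ is unaffected by equivalent renorming, so we work with $r$-normed spaces. Put $s=\min(p,r)$. Then $\|\cdot\|_p$ is an $s$-norm on $X$-valued functions.

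For $f:E\to\mathbb C$, define $T_f$ on polynomials $\phi=\sum_{\gamma\in E}x_\gamma\gamma$ by
$$T_f\phi=\sum f(\gamma)x_\gamma\gamma .$$
Write $\|T_f\|$ for its operator quasi-norm with respect to $\|\cdot\|_p$. Since $T_{\tilde g}$ is translation by $g$, which is an isometry,

$$
\|T_f\phi\|_p\le\Big(\sum_j|c_j|^s\Big)^{1/s}\|\phi\|_p
\quad\text{if } f=\sum_jc_j\tilde g_j\text{ on the spectrum of }\phi. \tag{1}
$$

Every complex number of modulus at most $1$ has the form $\sum_{j\ge1}2^{-j}(\pm1\pm i)$. So for finite sums in any $s$-normed space,

$$
\Big\|\sum a_\gamma y_\gamma\Big\|\le\kappa\max_\pm\Big\|\sum\pm y_\gamma\Big\|
\quad\text{if all }|a_\gamma|\le1, \tag{2}
$$

where $\kappa^s=2/(2^s-1)$.

### Sufficiency

Let $E$ be an $I_0$ set and let $X$ be $r$-normed.

**Step 1: each sign change is bounded.** Fix $\varepsilon\in D$. Since $\varepsilon$ extends continuously to $b\Gamma$, some finite sum $\sum_{j=1}^Na_j\tilde g_j$ is within $1/2$ of $\varepsilon$ on $E$. Take $\theta\in C^\infty(\mathbb R)$ with $\theta(x)=\operatorname{sign}x$ for $|x|\ge1/2$, and put
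$$
\Psi(z)=\theta\Big(\operatorname{Re}\sum_{j=1}^Na_jz_j\Big),\qquad z\in\mathbb T^N .
$$
As $\Psi$ is smooth, its Fourier coefficients decay faster than any power, so $\sum_k|\widehat\Psi(k)|^s<\infty$. For $\gamma\in E$,
$$
\varepsilon(\gamma)=\Psi\big(\gamma(g_1),\dots,\gamma(g_N)\big)
=\sum_{k\in\mathbb Z^N}\widehat\Psi(k)\,\gamma\big(g_1^{k_1}\cdots g_N^{k_N}\big).
$$
By (1), $\|T_\varepsilon\|<\infty$.

**Step 2: the bound is uniform.** The sets $D_n=\{\varepsilon:\|T_\varepsilon\|\le n\}$ are closed, because each $\|T_\varepsilon\phi\|_p$ depends on finitely many coordinates of $\varepsilon$. They increase to $D$, so some $D_n$ has measure greater than $1/2$. Then $D_n$ meets $\varepsilon D_n$ for every $\varepsilon\in D$. Thus every $\varepsilon$ is a product of two elements of $D_n$, and $\|T_\varepsilon\|\le n^2$.

**Step 3: a uniform bound on sign changes gives $(*)$.** Consider the function $\sum\varepsilon(\gamma)\gamma(g)x_\gamma$ on $G\times D$.

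- For fixed $\varepsilon$, its $L_p(G;X)$ norm is within a factor $n^2$ of $\|\sum x_\gamma\gamma\|_p$, since $T_\varepsilon^2=I$.
- For fixed $g$, its $L_p(D;X)$ norm is within a factor $\kappa$ of $\|\sum\varepsilon(\gamma)x_\gamma\|_{L_p(D;X)}$. This follows from (2) in $L_p(D;X)$, used with $a_\gamma=\gamma(g)$ and with $a_\gamma=\overline{\gamma(g)}$, since sign changes preserve the norm of a Rademacher sum.

Computing its $L_p(G\times D;X)$ norm in the two orders gives $(*)$ with $M=\kappa n^2$. For $p=\infty$ this means exchanging two maxima.

### Necessity

For a function $f$ on a set $A\subset\Gamma$, put
$$
\|f\|_{r,A}=\inf\Big\{\Big(\sum_{j\ge1}|c_j|^r\Big)^{1/r}:\ f=\sum_{j\ge1}c_j\tilde g_j\text{ on }A\Big\}.
$$
For finite $F\subset E$ this is an $r$-norm on $\mathbb C^F$. Indeed, it dominates the supremum norm, and it is finite because the vectors $\tilde g|_F$ span $\mathbb C^F$, by linear independence of characters. Multiplication by $\tilde g$ is an isometry for this $r$-norm, since it only replaces each $g_j$ by $gg_j$.

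Let $X$ be the $\ell_\infty$-sum of these spaces over all finite $F\subset E$. It is a complete $r$-normed space, so by hypothesis $(*)$ holds in $X$ with some constant $M$. Using $(*)$ twice gives $\|T_\varepsilon\|\le M^2$ for all $\varepsilon\in D$. Fix $f:E\to\mathbb C$ with $|f|\le1$. By (2), $\|T_f\|\le\kappa M^2$.

In the summand $\mathbb C^F$, with unit vectors $e_\gamma$, take
$$\phi(g)=\sum_{\gamma\in F}\gamma(g)e_\gamma=\tilde g|_F .$$
Then $\|\phi\|_p\le1$. Also $T_f\phi(g)=(f\tilde g)|_F$ has norm $\|f\|_{r,F}$ at *every* $g$. Hence

$$
\|f\|_{r,F}=\|T_f\phi\|_p\le\kappa M^2\qquad\text{for every finite }F\subset E. \tag{3}
$$

Fix $B>\kappa M^2$. Let $\Omega$ be the set of sequences $(c_j,g_j)_{j\ge1}$ in $\mathbb C\times G$ with $|c_1|\ge|c_2|\ge\cdots$ and $\sum|c_j|^r\le B^r$. It is compact in the product topology. On $\Omega$ we have $|c_j|\le Bj^{-1/r}$, and this bound is summable because $r<1$. So for each $\gamma\in E$, the equation
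$$\sum_jc_j\gamma(g_j)=f(\gamma)$$
defines a closed subset of $\Omega$.

By (3), after rearranging terms, any finitely many of these equations have a common solution in $\Omega$. By compactness, all of them do. The resulting series $\sum c_j\tilde g_j$ converges uniformly on $b\Gamma$ and extends $f$. Thus $E$ is an $I_0$ set. ∎

## 3. Natural spaces

A quasi-Banach lattice is *$q$-convex* if, for some $C_q$ and all finite families,
$$\Big\|\Big(\sum|y_i|^q\Big)^{1/q}\Big\|\le C_q\Big(\sum\|y_i\|^q\Big)^{1/q}.$$
A quasi-Banach space is *natural* if it embeds isomorphically in such a lattice for some $q>0$. We use two standard facts: $q$-convexity passes to smaller $q$, and inequalities between continuous positively $1$-homogeneous scalar expressions remain valid in the lattice (Krivine's calculus).

**Theorem B** ([6, Theorem 4]). *Every Sidon set has $\mathcal C_p(X)$ for every natural $X$ and every $0<p\le\infty$.*

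Kalton deduces this from a structure theorem for Banach envelopes. Kalton and Tam [7] use factorization theory to extend it to a larger class, which includes all spaces of finite cotype. The direct proof below combines the truncation proof of Grothendieck's inequality (see [1, Chapter 1]) with Maurey's sampling method [10].

**Proof.** We may assume that $X$ is a $q$-convex lattice with $q\le\min(p,1)$. By Minkowski's inequality, $L_p(G;X)$ is also $q$-convex.

Fix $\phi$ with finite spectrum $F\subset E$ and $\|\phi\|_p=1$. Define $u:\mathbb C^F\to L_p(G;X)$ by $uf=T_f\phi$, so that $\|u\tilde g\|=1$ for all $g$. For a random vector $Z$ in $\mathbb C^F$ taking finitely many values, put
$$
N_a(Z)=\big\|(\mathbb E|uZ|^a)^{1/a}\big\|,\qquad
\sigma(Z)=\max_{\gamma\in F}\big(\mathbb E|Z(\gamma)|^2\big)^{1/2}.
$$
Let $K$ be the least constant with $N_2\le K\sigma$. It is finite, since $(\mathbb E|uZ|^2)^{1/2}\le\sigma(Z)\sum_\gamma|ue_\gamma|$. Constant vectors give $\|T_\varepsilon\phi\|_p\le K$. By Step 3, it suffices to bound $K$ independently of $\phi$.

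Let $Z_0$ take the values $f_i$ with probabilities $\lambda_i$, and suppose $\sigma(Z_0)\le1$. Put $Z=\sum_i\pm\sqrt{\lambda_i}f_i$, with independent fair signs. Khintchine's inequalities give
$$N_2(Z_0)\le A_qN_q(Z),\qquad \mathbb E|Z(\gamma)|^4\le3 .$$
Obtain $Z'$ from $Z$ by replacing each coordinate of modulus greater than $L$ by zero. Then $\sigma(Z-Z')\le\sqrt3/L$.

By the Sidon inequality and Hahn–Banach separation in $\mathbb C^F$, each value of $Z'$ is a finite convex combination of vectors $LSz\tilde g|_F$ with $|z|=1$. Given $Z$, draw $n$ independent samples from this combination, and let $V$ be their average. Then
$$\sigma(Z-V)\le\delta:=\sqrt3/L+LS/\sqrt n .$$
Each value of $uV$ is an average of $n$ vectors of norm $LS$. So $q$-convexity gives $N_q(V)\le C$, where $C$ depends only on $n,L,S,X,p,q$.

By the quasi-triangle inequality and $N_q\le N_2$,
$$N_2(Z_0)\le A\big(N_q(V)+N_2(Z-V)\big)\le A(C+\delta K),$$
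where $A$ depends only on $X,p,q$. Choose $L$ and then $n$ so that $A\delta\le1/2$. Taking the supremum over $Z_0$ gives $K\le2AC$. ∎

## 4. A-convex spaces

A quasi-Banach space is *A-convex* if it has an equivalent plurisubharmonic quasi-norm. As in [6], we take this quasi-norm to be an $r$-norm for some $r<1$. Kalton calls $E$ an *analytic Sidon set* if it has $\mathcal C_\infty(X)$ for every A-convex $X$.

He proves that finite unions of Hadamard sequences of positive integers are analytic Sidon sets [6, Theorem 6], and that the choice of $p$ is immaterial [6, Proposition 5]. Hadamard sequences are $I_0$ sets [11], so the next theorem contains his Theorem 6. To my knowledge it is new.

**Theorem C.** *In any discrete abelian group, a finite union of $I_0$ sets has $\mathcal C_p(X)$ for every A-convex $X$ and every $0<p\le\infty$.*

Put $s=\min(p,r)$. The quantity $\|\cdot\|_{s,\Gamma}$ is submultiplicative and invariant under complex conjugation. Theorem A and (3), with $s$ in place of $r$, give the following.

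> **(4)** For each $I_0$ set there is $B$ such that, for every finite subset $F$, every $t:F\to\mathbb C$ with $|t|\le1$ has an extension $P_t$ to $\Gamma$ with $\|P_t\|_{s,\Gamma}\le B$.

After enlarging $B$, we may assume that each $P_t(\gamma)$ is Borel in $t$. To arrange this, choose extensions of the finitely many sign functions on $F$ and use binary expansions, as in (2).

The averaging in the next lemma is in the spirit of Drury's union theorem [3]. The coordinate swap comes from direct sum testing [2].

**Lemma.** *For each $I_0$ set there is $C$ with the following property. For every finite subset $F$ there is a random function $h$ on $\Gamma$ such that $\|h\|_{s,\Gamma}\le C$, $h=0$ on $F$, and $\mathbb Eh(\gamma)\ge1$ for all $\gamma\notin F$.*

**Proof.** If $F$ is empty, take $h=1$. Otherwise choose $t,t'\in\mathbb T^F$, $z\in\mathbb T$ and $g\in G$ independently and uniformly, and put $v=z\tilde g\,t\in\mathbb T^F$. Obtain $(a,b)$ from $(v,t')$ by swapping the two entries at each coordinate independently with probability $1/2$. Define
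$$
h=1+|P_t|^2-2\,\overline{z\tilde gP_t}\,\big(P_a+P_b-P_{t'}\big).
$$
The norm bound follows from (4). Since $a+b-t'=v$, the function $h$ vanishes on $F$.

Fix $\gamma\notin F$, and expand $P_t(\gamma)=\sum_{k\in\mathbb Z^F}\alpha_kt^k$ in $L_2(\mathbb T^F)$. Let $d(k)$ be the number of nonzero coordinates of $k$. Given $t,z,g$, both $a^k$ and $b^k$ have mean $2^{-d(k)}v^k$. The term of $h$ containing $P_{t'}$ has mean zero, because of the factor $\bar z$. Averaging first in $t$, and then in $z$ and $g$, therefore gives
$$
\mathbb Eh(\gamma)=1+\sum_k|\alpha_k|^2-4\sum_{k\in\Lambda}2^{-d(k)}|\alpha_k|^2,
$$
where
$$\Lambda=\Big\{k\in\mathbb Z^F:\ \sum_{\chi\in F}k_\chi=1,\ \prod_{\chi\in F}\chi^{k_\chi}=\gamma\Big\}.$$
Since $\gamma\notin F$, every $k\in\Lambda$ has $d(k)\ge2$. Hence $\mathbb Eh(\gamma)\ge1$. ∎

**Proof of Theorem C.** Subsets of $I_0$ sets are $I_0$, so we can write $E$ as a disjoint union of $I_0$ sets $E_1,\dots,E_m$. Fix $\phi$ with finite spectrum $F\subset E$ and $\|\phi\|_p=1$. For $f\in\mathbb C^F$, put
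$$W(f)=\max_{\|b\|_\infty\le1}\|T_{bf}\phi\|_p .$$
By Step 3, it suffices to bound $\beta=W(1)$ independently of $\phi$.

The function $W$ is continuous and homogeneous, it is an increasing function of $|f|$, and $W^s$ is subadditive. It is also plurisubharmonic. To see this, recall that a nonnegative plurisubharmonic function which is absolutely homogeneous of positive degree has plurisubharmonic logarithm. All its positive powers are therefore plurisubharmonic. Now $W$ is built from the quasi-norm of $X$ by such powers, integration, and maxima over compact sets.

It follows that $\zeta\mapsto W(e^\zeta)$ is plurisubharmonic on $\mathbb C^F$ and independent of $\operatorname{Im}\zeta$. Hence $x\mapsto W(e^x)$ is convex on $\mathbb R^F$.

Apply the lemma independently to the sets $F_i=F\cap E_i$, obtaining $h_1,\dots,h_m$. Put
$$H_i=\prod_{j\ne i}h_j,\qquad H=\sum_iH_i .$$
Each $H_i$ vanishes on $F\setminus F_i$. By independence, $\mathbb EH(\gamma)\ge1$ for all $\gamma\in F$.

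Suppose $|b|\le1$ on $F$, and let $b_i$ be the extension of $b|_{F_i}$ given by (4). Then $bH=\sum_ib_iH_i$ on $F$. So $\|bH\|_{s,F}\le C$, where $C$ depends only on $s$ and $E_1,\dots,E_m$. It follows that $|H|\le C$ on $F$ and, by (1), that $W(H)\le C$.

Consider the random vector $x=\log(1+|H|)\in\mathbb R^F$. Since $x\ge|H|/(1+C)$, every coordinate of $\mathbb Ex$ is at least $c=1/(1+C)$. Jensen's inequality gives
$$
e^c\beta\le W(e^{\mathbb Ex})\le\mathbb E\,W(1+|H|)\le(\beta^s+C^s)^{1/s}.
$$
Therefore $\beta^s\le C^s/(e^{cs}-1)$. ∎

Theorem C does not decide Kalton's question of whether every Sidon set is an analytic Sidon set. It shows that a counterexample would be a Sidon set that is not a finite union of $I_0$ sets. Whether such a set exists is a long-standing problem; see [4].

## References

1. J. Diestel, H. Jarchow and A. Tonge, *Absolutely Summing Operators*, Cambridge University Press, 1995.
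2. I. Dinur and K. Golubev, *Direct sum testing: the general case*, arXiv:1904.12747.
3. S. W. Drury, *Sur les ensembles de Sidon*, C. R. Acad. Sci. Paris Sér. A 271 (1970), 162–163.
4. K. E. Hare and L. T. Ramsey, *The ubiquity of Sidon sets that are not $I_0$*, arXiv:1602.04241.
5. J.-P. Kahane, *Ensembles de Ryll-Nardzewski et ensembles de Helson*, Colloq. Math. 15 (1966), 87–92.
6. N. J. Kalton, *On vector-valued inequalities for Sidon sets and sets of interpolation*, Colloq. Math. 64 (1993), 233–244; arXiv:math/9209216.
7. N. J. Kalton and S.-C. Tam, *Factorization theorems for quasi-normed spaces*, arXiv:math/9211207.
8. J.-F. Méla, *Sur les ensembles d'interpolation de C. Ryll-Nardzewski et de S. Hartman*, Studia Math. 29 (1968), 167–193.
9. G. Pisier, *Les inégalités de Khintchine–Kahane, d'après C. Borell*, Séminaire sur la géométrie des espaces de Banach 1977–78, École Polytechnique, Exposé VII.
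10. G. Pisier, *Remarques sur un résultat non publié de B. Maurey*, Séminaire d'analyse fonctionnelle 1980–81, École Polytechnique, Exposé V.
11. E. Strzelecki, *Some theorems on interpolation by periodic functions*, Colloq. Math. 12 (1964), 239–248.
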